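# Free involutions on simply connected 5-manifolds without 2-torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to diffeomorphism all closed smooth 5-manifolds with fundamental group $\mathbb Z/2$ whose second homotopy group has no 2-torsion. The action on $\pi_2$ is arbitrary, and the manifolds need not be orientable. We give a complete set of invariants and determine which values occur. This extends the theorems of Hambleton–Su and Su, and corrects them in the case of trivial action.

## 1. Introduction and results

Throughout, $M$ is a closed connected smooth 5-manifold with $\pi_1M=\mathbb Z/2=\langle T\rangle$. Classifying such manifolds amounts to classifying free involutions on the simply connected 5-manifolds of Smale and Barden [Ba]. To my knowledge, the best previous classifications are the following.

* Hambleton and Su [HS, Theorem 3.1] treat orientable $M$ with $\pi_2M$ torsion-free and trivial action. They state that the $w_2$-type, the rank of $H_2$ and the Pin bordism class of a characteristic submanifold are complete invariants.
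* Su [Su] treats all $M$ with universal cover $S^2\times S^3$, using [HS] when the action is trivial.

Geiges and Thomas [GT] give a surgery description, but no classification, of orientable $M$ with spin universal cover.

We remove the hypotheses on the action, the rank and orientability, and we allow odd torsion. We do not treat 2-torsion in $\pi_2$ or the topological category.

### Invariants

Until §8, assume that $\pi_2M$ is torsion-free. Put $\Lambda=\mathbb Z[\mathbb Z/2]$, and let $\mathbb Z_\pm$ be $\mathbb Z$ with $T=\pm1$. By the classification of $\Lambda$-lattices,
$$\pi_2M\cong\mathbb Z_+^a\oplus\mathbb Z_-^b\oplus\Lambda^c .$$
Let $t$ generate $H^1(M;\mathbb F_2)$. Put $k=0$ if $t^3\neq0$, and $k=1$ otherwise. Set
$$H=H^2(\widetilde M;\mathbb Z),\qquad H_\pm=H^2(M;\mathbb Z_\pm),\qquad V_\pm=H_\pm/\mathrm{tr}_\pm H,$$
where $\mathrm{tr}_\pm$ are the transfers. We write res for pullback to $\widetilde M$. The facts used in the following definitions are proved in §§2–4.

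Reduction mod 2 identifies $V=V_+\oplus V_-$ with $H^2(M;\mathbb F_2)/\ker(t\,\cdot)$. This space carries the nondegenerate form $\lambda(u,u')=\langle tuu',[M]\rangle$. Let $\theta\in V_+$ and $v=v_++v_-$ be the classes of $t^2$ and $w_2(M)$.

Now let $M$ be orientable. Its **type** is the first of the following conditions that holds.

| 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $w_2=0$ | $w_2=t^2$ | $v=\theta$ | $v=0$ | $v_-=0$ | $v_+=\theta$ | $v_+=0$ | otherwise |

We use three functions.

* For $z\in H$, let $W_z$ be the pushforward to $M$ of the line bundle with Chern class $z$. Put $\nu(z)=\langle t\,c_2(W_z),[M]\rangle\in\mathbb F_2$.
* For a spin$^c$ structure $\mathfrak s$, let $\rho(\mathfrak s)\in\mathbb Z/8$ be the relative eta invariant of §3.
* For $\gamma\in H_-$ reducing to $w_2+t^2$, let $\kappa(\gamma)\in\mathbb Z/2$ be the mod 2 index of §3.

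The numerical invariants are these.

* **$q$.** In type 2, $q\in(\mathbb Z/16)/\pm$ is the Pin$^+$ bordism class of a hypersurface dual to $t$.
* **$\delta$.** If $k=0$, then $\delta=\langle t^5,[M]\rangle$. If $k=1$ and $M$ is spin$^c$, then $\rho$ is constant mod 4, and $\delta\in\mathbb Z/2$ is defined by $\rho\equiv2\delta$.
* **$\varepsilon$.** If $\nu\ne0$, put $\varepsilon=0$. If $\nu=0$, then $\rho$ and $\kappa$ descend to torsors over $V_+$ and $V_-$. In that case $\varepsilon$ is the pair of signs
$$\varepsilon_+=|V_+|^{-1/2}\sum e^{2\pi i\rho/8},\qquad \varepsilon_-=|V_-|^{-1/2}\sum(-1)^\kappa .$$
* **$r$.** In type 5 with $(a,c)=(1,0)$, put $r=\rho(\mathfrak s)\in(\mathbb Z/8)/\pm$, where $c_1(\mathfrak s)$ generates $H_+$ modulo torsion. In type 6 with $(b,c)=(1,0)$, put $r=\kappa(\gamma)$, where $\gamma$ generates $H_-$.

**Theorem A.** *An orientable $M$ with torsion-free $\pi_2$ is determined up to diffeomorphism by $a,b,c,k$, its type, and the invariants in the last column below. Exactly the listed values occur.*

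| $k$ | type | conditions | further invariants |
|---|---|---|---|
| 0 | 1 | $a$ odd, $b$ even | none |
| 0 | 2 | $b$ even | $q\equiv a+1 \bmod 2$; $\varepsilon$, where $\varepsilon=0$ requires $c\ge1$ |
| 0 | 3 | $b$ even, $c\ge1$ | $\varepsilon$, where $\varepsilon=0$ requires $c\ge2$ |
| 0 | 4 | $a$ odd, $b$ even, $c\ge1$ | none |
| 0 | 5 | $a\ge1$, $b$ even | $\delta$, equal to 1 if $a=1$; instead $r\in\{\pm1,\pm3\}$ if $(a,c)=(1,0)$ |
| 0 | 6 | $b\ge1$ | none, except $r\in\mathbb Z/2$ if $(b,c)=(1,0)$ |
| 0 | 7 | $a$ odd, $b\ge1$ | none |
| 0 | 8 | $a,b\ge1$ | $\delta$, equal to 1 if $a=1$ |
| 1 | 1 | $a$ even, $b$ odd | $\varepsilon$, where $\varepsilon=0$ requires $c\ge1$ |
| 1 | 2 | $a$ even, $b$ odd | $q$ even; if $4\mid q$, also $\varepsilon$, where $\varepsilon=0$ requires $c\ge1$ |
| 1 | 3 | $a$ even, $b$ odd, $c\ge1$ | $\delta$; if $\delta=0$, also $\varepsilon$, where $\varepsilon=0$ requires $c\ge2$ |
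| 1 | 5 | $a\ge1$, $b$ odd | $\delta$; instead $r\in\{0,\pm2,4\}$ if $(a,c)=(1,0)$ |
| 1 | 6 | $a$ even, $b\ge2$ | none |
| 1 | 8 | $a\ge1$, $b\ge2$ | none |

*When $\varepsilon\neq0$ the two signs are arbitrary, with these exceptions. In type 1, $\varepsilon_+=1$ if $a=0$. In type 2, $\varepsilon_-=1$ if $b=k$, and $\varepsilon_+$ is determined by $q$ if $a=0$, or if $a=1$ and $4\mid q$.*

**Theorem B.** *A nonorientable $M$ with torsion-free $\pi_2$ has $b=a+1$. It is determined by $a,c,k$ and by which of the following holds: (i) $w_2=0$; (ii) $w_2=t^2$; (iii) $\widetilde M$ is not spin. The only restrictions are that (ii) requires $k=1$ and (iii) requires $c\ge1$.*

**Theorem C.** *Suppose the torsion subgroup $U$ of $\pi_2M$ has odd order, with $T$-eigenspaces $U_\pm$. Then $M$ is determined by the invariants of Theorem A or B, with $a,b,c$ taken from $\pi_2M/U$, together with the isomorphism types of $U_\pm$. The only additional restriction is that $U_\pm\cong G_\pm\oplus G_\pm$ for some groups $G_\pm$ if $M$ is orientable, and that $U_+\cong U_-$ if it is not.*

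Reading off special cases gives the following.

**Corollary D.** *The numbers of manifolds with $\pi_2=\mathbb Z_+^a$ are as follows.*

| | $a=0$ | $a=1$ | $a\ge2$ even | $a\ge3$ odd |
|---|---|---|---|---|
| $w_2=0$ | 0 | 1 | 0 | 1 |
| $w_2=t^2$ | 4 | 7 | 8 | 10 |
| $\widetilde M$ not spin | 0 | 2 | 2 | 2 |

*There are exactly 18 conjugacy classes of smooth free involutions on $S^2\times S^3$, of which 15 preserve orientation.*

The list in [HS] gives $4,5,4,5$ and $0,2,5,5$ for the last two rows, and [Su] gives 13 in place of 15. Section 9 gives a short counterexample to [HS, Theorem 3.1] and locates the errors. For $\pi_2=\mathbb Z_-$ our list agrees with Su's.

## 2. Normal 2-types

Consider any space with a double cover classified by $t$. Let $\eta$ be the associated real line bundle, $L=\eta\otimes\mathbb C$ and $\tau=c_1(L)$. A class $x\in H_+$ gives a complex line bundle $L_x$. A class $y\in H_-$ gives a plane bundle $E_y$ with $w_1=t$ and twisted Euler class $y$.

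For $z\in H$ we have $c_1(W_z)=\mathrm{tr}_+z+\tau$. Let $s(z)$ and $n(z)$ be the mod 2 reductions of $\mathrm{tr}_\pm z$ and $c_2(W_z)$. Then
$$Sq^1x=0,\quad Sq^1y=ty,\quad Sq^1n(z)=0,\quad Sq^2n(z)=(s(z)+t^2)\,n(z).\tag{1}$$
The class $n(z)$ is the Evens norm, so it is additive modulo transfers. The transfers form the kernel of multiplication by $t$. Hence, on a 5-manifold, $\nu$ is additive and $T$-invariant. Since the pushforward of a pulled-back bundle $E$ is $E\oplus(E\otimes\eta)$,
$$\nu(\mathrm{res}\,x)=\lambda(x,x)+\lambda(\theta,x),\qquad \nu(\mathrm{res}\,y)=\lambda(y,y).\tag{2}$$

### Models and markings

Let $\mathrm{Pin}(2)\subset Sp(1)$ be the normalizer of the circle. Let $P=P(a,b,c,k)$ be the fibre product over $B\mathbb Z/2$ of

* $a$ copies of $B(S^1\times\mathbb Z/2)$, with universal classes $x_i\in H_+$;
* $b-k$ copies of $BO(2)$, with classes $y_j\in H_-$;
* $c$ copies of $B(S^1\wr\mathbb Z/2)$, with classes $z_1,\dots,z_c\in H$;
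* $k$ copies of $B\mathrm{Pin}(2)$, with a class $z_0\in H$ satisfying $Tz_0=-z_0$ and $\mathrm{tr}_+z_0=\tau$.

Write $s_l=s(z_l)$ and $n_l=n(z_l)$. By the Serre spectral sequence, $H_+$ is $\langle\tau\rangle\cong\mathbb Z/2$ plus the free abelian group on the $x_i$ and the $\mathrm{tr}_+z_l$ with $l\ge1$. The group $H_-$ is free on the $y_j$ and all the $\mathrm{tr}_-z_l$. Thus $V_-$ has basis $\{y_j\}$, and $V_+$ has basis $\{x_i\}$ together with $\theta$ if $k=0$. If $k=1$, then $\theta=0$.

Let $R$ be the graded polynomial ring over $\mathbb F_2$ on $V$, in degree 2, and all the $n_l$, in degree 4. In this section and the spectral sequence arguments below, $H^i$ means $H^i(P;\mathbb F_2)$.

**Lemma 1.** *Multiplication by $t$ is an isomorphism $R_{2i}\to H^{2i+1}$, and multiplication by $t^2$ is injective on $R_{2i}$. The kernel of res on $H^4$ is $t^2V$. The groups $H_5(P;\mathbb Z_\pm)$ are killed by 2.*

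*Proof.* The involution permutes the monomials of $H^*(\widetilde P;\mathbb F_2)$. So column $p>0$ of the Serre spectral sequence of $P\to B\mathbb Z/2$ is $t^p\,\mathbb F_2[x_i,y_j,z_0,z_lTz_l]$, with $z_0$ omitted if $k=0$. Transfers and the restrictions of $x_i,y_j,n_l$ are permanent cycles, and $n_0$ restricts to $z_0^2$. The only differential is generated by the $k$-invariant $d_3z_0=t^3$. This proves the first assertion. The second follows from the Gysin sequence. The third follows by transfer, since $H_5(\widetilde P)=0$. ∎

The $k$-invariant of $M$ lies in $H^3(\mathbb Z/2;\pi_2M)=(\mathbb Z/2)^b$, and $GL_b(\mathbb Z)$ is transitive on the nonzero elements. So there is a 3-connected map $M\to P$, which we call a **marking**. It is bijective on $H^2$ and injective on $H^3$. By Poincaré duality, $\lambda$ is nondegenerate.

The following **moves** give new markings, because the restricted classes remain a basis of $H$.

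* Change the sign of an $x_i$ or a $y_j$.
* Add to one of the classes a class built from the others and $\tau$ by sums, $T$, res and $\mathrm{tr}_\pm$. To $z_0$ we only add classes $\mathrm{res}\,y$ with $y\in H_-$; this is the action of $H_-$ on lifts to $B\mathrm{Pin}(2)$.

### Wu relations

Fix $e\in\{0,1\}$ and $w\in H^2$, with class $v\in V$. Consider 5-manifolds over $P$ with $w_1=et$ and $w_2=w$. Under the Thom isomorphism of the normal bundle, $Sq^1$ and $Sq^2$ become
$$d=Sq^1+et,\qquad D=Sq^2+et\,Sq^1+w+et^2 .$$
Split $R$ into even and odd parts by degree in the $y_j$. For $u\in V$ and $m\in R_4$, formula (1) gives:

| | $e=0$ | $e=1$ |
|---|---|---|
| $dm$ | $t\,m_{\rm odd}$ | $t\,m_{\rm even}$ |
| $d(tm)$ | $t^2m_{\rm even}$ | $t^2m_{\rm odd}$ |
| $D(tu)$ | $t(u^2+vu+\theta u_-)$ | $t(u^2+vu)$ |
| $D(t^2u)$ | $t^2(u^2+(v+\theta)u)$ | $t^2(u^2+vu+\theta u_-)$ |

The fundamental class annihilates $dH^4$ and $DH^3$. For $e=0$ this gives
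$$V_+\perp V_-,\qquad \lambda(u,u)=\lambda(v,u).\tag{3}$$
For $e=1$ it shows that both $V_\pm$ are isotropic, that $\nu(z_l)=0$, and that $\lambda(v,\cdot)=0$.

For orientable $M$, moves bring $w_2$ to the following normal form. Indeed, a nonzero $x$-part absorbs $t^2$ and the $s_l$. A nonzero $y$-part absorbs the $s_l$, including $s_0=t^2$ when $k=1$. A sum of $s_l$ involving some $l\ge1$ can be made $s_1$.

| type | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $w$ | $0$ | $t^2$ | $t^2+s_1$ | $s_1$ | $x_1$ | $t^2+y_1$ | $y_1$ | $x_1+y_1$ |
| $\gamma_+$ | $0$ | $\tau$ | $\tau+\mathrm{tr}_+z_1$ | $\mathrm{tr}_+z_1$ | $x_1$ | | | |
| $\gamma_-$ | $\mathrm{tr}_-z_0$ if $k=1$ | $0$ | $\mathrm{tr}_-z_1$ | | | $y_1$ | | |

Here $\gamma_+\in H_+$ and $\gamma_-\in H_-$ are chosen lifts of $w$ and $w+t^2$, where such lifts exist.

Let $B=P\times B\mathrm{Spin}\to BO$ be twisted by a bundle over $P$ with $w_1=et$ and $w_2=w+et^2$. A sum of bundles $\eta,L_x,E_y$ will do. A marking with these Stiefel–Whitney classes lifts to a normal 2-smoothing in $B$. We use Kreck's theorem [Kr] in the following form, given in [HS, Proposition 4.1] and, for both orientation characters, in [Su, Proposition 3.1].

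**Theorem K.** *Closed smooth 5-manifolds with fundamental group $\mathbb Z/2$ that have bordant normal 2-smoothings in $B$ are diffeomorphic.*

Let $F$ be the kernel of $\Omega_5(B)\to H_5(P;\mathbb Z^{w_1})$. By Lemma 1, a class lies in $F$ exactly when its $\lambda$ and all its $\nu(z_l)$ vanish.

## 3. Two Dirac invariants

Let $N$ be a closed oriented 5-manifold with a double cover. For a self-adjoint Dirac operator, let $\xi$ be half the sum of its eta invariant and the dimension of its kernel.

### The invariant $\rho$

For a spin$^c$ structure $\mathfrak s$ and a complex bundle $E$, put
$$\rho(\mathfrak s;E)=8\big(\xi(\mathcal D_{\mathfrak s}\otimes E)-\xi(\mathcal D_{\mathfrak s}\otimes E\otimes L)\big)\in\mathbb R/8\mathbb Z,\qquad\rho(\mathfrak s)=\rho(\mathfrak s;1).$$
By [APS], this is a bordism invariant and is additive in $E$. Its use in spin$^c$ bordism goes back to [BG]; see [GW] for related invariants of quotients of $S^2\times S^3$.

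**Lemma 2.** *The invariant $\rho(\mathfrak s)$ lies in $\mathbb Z/8$ and is congruent to $\langle t^5,[N]\rangle$ mod 2. Moreover,*
$$\rho(\mathfrak s+\tau)=\rho(\bar{\mathfrak s})=-\rho(\mathfrak s),\tag{4}$$
$$\rho(\mathfrak s+x)-\rho(\mathfrak s)\equiv2\lambda(\theta,x)\pmod 4,\tag{5}$$
$$\rho(\mathfrak s+x+x')-\rho(\mathfrak s+x)-\rho(\mathfrak s+x')+\rho(\mathfrak s)=4\lambda(x,x'),\tag{6}$$
$$\rho(\mathfrak s+\mathrm{tr}_+z)=\rho(\mathfrak s)+4\nu(z).\tag{7}$$

*Proof.* Formula (4) holds because $L^2=1$ and because conjugation reverses the spectrum in dimension 5.

By the index theorem for flat bundles [APS, III], $\rho(\mathfrak s;E)$ is the pairing of the $K$-homology class $[N]\cap E$ with a class in $K^{-1}(N;\mathbb R/\mathbb Z)$ determined by $L$. If $W$ has rank 2, then $[N]\cap(1-W+\det W)$ is represented by the zero set of a generic section of $W$. This is a union of circles, and on a circle $\rho=4\langle t,[S^1]\rangle$. Thus
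$$\rho(\mathfrak s;1-W+\det W)=4\langle t\,c_2(W),[N]\rangle .$$
Apply this to $L\oplus L$, $L\oplus L_x$, $L_x\oplus L_{x'}$ and $W_z$. In the last case $\rho(\mathfrak s;W_z)=0$, because $W_z\otimes L\cong W_z$ as bundles with connection. ∎

In types 1–5, a $B$-structure gives a spin$^c$ structure $\mathfrak s_0$ with $c_1=\gamma_+$. On a marked oriented $M$, the two $B$-structures give the two spin$^c$ structures with this Chern class.

We use two standard bordism groups ([KT]; [HS, Lemmas 2.6 and 4.2]). The first is $\Omega_5^{\rm Spin}(B\mathbb Z/2)=0$. The second is $\Omega_5^{\rm Spin}(B\mathbb Z/2;2\eta)\cong\Omega_4^{\rm Pin^+}=\mathbb Z/16$, in which $\mathbb{RP}^5$ is $\pm1$ and $K3\times S^1$ is 8. The class in the latter group is $q$.

Hence $\rho(\mathfrak s_0)=0$ in type 1, and $\rho(\mathfrak s_0)$ is a fixed odd multiple of $q$ in type 2. From (4), (7) and $\bar{\mathfrak s}_0=\mathfrak s_0-\gamma_+$ we also obtain
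$$\rho\equiv2\nu(z_0)\ (\mathrm{mod}\ 4)\ \text{ if }k=1,\qquad \nu(z_1)=0\ \text{ in type 3},\qquad 4\nu(z_1)=2\rho(\mathfrak s_0)\ \text{ in type 4}.\tag{8}$$

### The invariant $\kappa$

Suppose $\gamma\in H_-$ reduces to $w_2+t^2$, and choose a spin structure on $TN\oplus E_\gamma\oplus\eta$. The structure group lifts to $Sp(2)\times_{\pm1}\mathrm{Pin}(2)$, which acts on $\mathbb H^2$. The associated real bundle has a skew-adjoint Dirac operator. Let $\kappa(\gamma)$ be the dimension of its kernel mod 2. This is the spin$^h$ mod 2 index of [WWW, Hu] for the bundle $E_\gamma\oplus\eta$.

On $\widetilde N$ this real bundle becomes the complex spinor bundle with $c_1=\mathrm{res}\,\gamma$. The deck transformation acts as an antilinear involution anticommuting with the self-adjoint Dirac operator $\widetilde{\mathcal D}$. Therefore
$$\kappa(\gamma)=2\xi(\widetilde{\mathcal D})\bmod 2 .$$
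It follows that $\kappa$ is unchanged when the spin structure is changed by $t$, and that $\kappa(-\gamma)=\kappa(\gamma)$. It is a bordism invariant by [APS], because the index density in dimension 6 is odd in $c_1$, and so is odd under $T$.

Thus each lift $\gamma\in H_-(P)$ of $w+t^2$ defines a homomorphism $\kappa(\gamma)$ on $\Omega_5(B)$. In type 2 we have $\kappa(0)=0$, since this holds on the round $\mathbb{RP}^5$.

**Lemma 3.** *Suppose $g:\widetilde N\to S^1$ is equivariant for the antipodal action, with regular fibre $X$. Then $\rho(\mathfrak s)=4\,\mathrm{ind}(X,c_1(\mathfrak s))$ and $\kappa(\gamma)=\mathrm{ind}(X,\gamma) \bmod 2$, where $\mathrm{ind}(X,\gamma)=(\gamma^2[X]-\sigma(X))/8$.*

*Proof.* Let a spin$^c$ 5-manifold map to a circle with fibre $X$, and let $\ell$ be the pullback of the flat line bundle with holonomy $-1$. Deforming the holonomy and applying [APS] to the cylinder gives
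$$\xi(\mathcal D)-\xi(\mathcal D\otimes\ell)\equiv\tfrac12\,\mathrm{ind}\,X\pmod{\mathbb Z}.$$
For $N\to S^1/\pm1$ this is the first formula.

For the second, apply it to $g$. The half-turn of $S^1$ lifts to the Möbius bundle with square $-1$. So $\widetilde{\mathcal D}\otimes\ell$ anticommutes with an antilinear map of square $-1$. Its spectrum is symmetric and its kernel has even dimension, so its $\xi$-invariant is an integer. ∎

## 4. The oriented bordism groups

In §§4–6 we have $e=0$.

### Classes over a circle

Let $\widetilde B$ be the double cover of $B$, and put $\tilde w=\mathrm{res}\,w$. A class in $Q=\Omega_4(\widetilde B)$ has a signature $\sigma$ and a symmetric cup product form $\varphi$ on $H$.

**Lemma 4.** *We have $\Omega_5(\widetilde B)=0$. The group $Q$ is the group of pairs $(\sigma,\varphi)$ such that $\varphi(h,h)\equiv\varphi(h,\tilde w)\bmod2$ for all $h$, and*

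* *$16\mid\sigma$, if $\tilde w=0$;*
* *$\sigma\equiv\varphi(\gamma,\gamma)\bmod8$ for an integral lift $\gamma$ of $\tilde w$, if $\tilde w\ne0$.*

*Proof.* The space $\widetilde P$ is a product of copies of $\mathbb{CP}^\infty$, and $M\mathrm{Spin}\wedge\mathbb{CP}^\infty\simeq\Sigma^2M\mathrm{Spin}^c$. So $\Omega_*(\widetilde B)$ is a sum of even shifts of $\Omega_*^{{\rm Spin}^c}$, together with one copy of $\Omega_*^{\rm Spin}$ if $\tilde w=0$. Hence $\Omega_5=0$ and $Q$ is torsion-free. In particular $(\sigma,\varphi)$ is injective on $Q$.

The conditions are necessary by the theorems of Wu, Rokhlin and van der Blij. The condition on $\varphi\in H_4(\widetilde P)$ says that $d_2\varphi=0$ in the Atiyah–Hirzebruch spectral sequence. There is no further differential, so $\varphi$ is realized. The signature can then be adjusted by $K3$ or, if $\tilde w\ne0$, by $\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$ with the class $(3,1,\dots,1)$ of square zero. ∎

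The involution acts on $Q$ by $(\sigma,\varphi)\mapsto(\sigma,T\varphi)$. Let $B_1$ be the restriction of $B\to\mathbb{RP}^\infty$ to $\mathbb{RP}^1$. The Wang sequence gives $\Omega_5(B_1)\cong Q^T$, and hence a homomorphism
$$\Theta:Q^T\to\Omega_5(B).$$
On $\Theta(\sigma,\varphi)$ we have $\lambda(u,u')=\varphi(u,u')$ and $\nu(z)=\varphi(z,Tz)$ mod 2. Lemma 3 computes $\rho$ and $\kappa$. When we specify $\varphi$ below, entries not mentioned are zero.

**Lemma 5.** *The map $\Theta$ vanishes on $(1+T)Q$. Also $\Theta(16,0)=0$ except in type 2, and $\Theta(8,0)=0$ in type 8.*

*Proof.* Let $Y$ be an oriented 4-manifold over $P$ with $w_2(Y)=w+t^2$. The disc bundle of $2\eta$ over $Y$ is a $B$-manifold. Its boundary is the mapping torus of the deck transformation of $\widetilde Y$. Thus $\Theta[\widetilde Y]=0$. Taking $Y$ over $\widetilde P$ proves the first assertion.

If $\tilde w\neq0$, then $(16,0)=(1+T)(8,0)$. In type 8, $(8,0)=(1+T)(4,\varphi)$ with $\varphi(x_1,y_1)=2$.

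In type 1, take $Y$ to be an Enriques surface, so that $\widetilde Y=K3$. If $k=0$, map it to $P$ by a section of $P\to B\mathbb Z/2$. This gives $\Theta(-16,0)=0$. If $k=1$, the surface lifts to $B\mathrm{Pin}(2)$, because $H^3(Y;\mathbb Z_-)\cong H_1(Y;\mathbb Z_-)=0$. We get $\Theta(-16,\varphi)=0$ with $\varphi(z_0,z_0)=2m$. Evaluating $\kappa(\gamma_-)$ shows that $m$ is even. So $(0,\varphi)=(1+T)(0,\varphi/2)$, and again $\Theta(16,0)=0$. ∎

### Detection

The **coordinates** of a class in $\Omega_5(B)$ are:

* $\rho(\mathfrak s_0)$, in types 3, 4 and 5;
* $\rho(\mathfrak s_0+x_i)$, in types 1–5, omitting $i=1$ in type 5;
* $\kappa(\gamma_-)$, whenever $\gamma_-$ is defined, except in type 2;
* $\kappa(\gamma_-+2y_j)$, whenever $\gamma_-$ is defined, omitting $j=1$ in type 6;
* $q\in\mathbb Z/16$, in type 2.

**Proposition 6.** *A class in $\Omega_5(B)$ is determined by $\lambda$, the $\nu(z_l)$ and its coordinates.*

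*Proof.* We bound $|F|$ from above, and then show that the coordinates take that many values on $F$.

Use the spectral sequence $H_p(P;\Omega_{p'}^{\rm Spin})\Rightarrow\Omega_{p+p'}(B)$. The differential $d_2$ from row 1 is dual to $D$. From row 0 it is reduction mod 2 followed by the dual of $D$ [Te]. The group $F$ is built from $E_{4,1}$, $E_{3,2}$ and $E_{1,4}$.

*The term $E_{1,4}$.* It is generated by $K3\times S^1$ and has order at most 2. By Lemma 5 it dies except in type 2.

*The term $E_{3,2}$.* The dual of $E^3_{3,2}$ is the kernel of $D$ on $H^3$. This is the set of $u\in V$ with $u(u+v)=\theta u_-$ in $R$. By unique factorization there is at most one nonzero solution. For $k=0$ it is $u=v$ in types 2, 3, 5, and $u=y_1$ in type 6. For $k=1$ it is $u=v$ in types 5, 6, 8.

In type 8 this term dies. Its generator comes from $S^1\times\mathbb{CP}^\infty\to P$, given by a generating loop and the $x_1$-factor. Over $S^1\times\mathbb{CP}^\infty$ the generator is a permanent cycle, since its only possible target is $E_{0,4}=\mathbb Z$. A representative has zero fundamental class there. So its image is $\Theta(\sigma,0)$ with $8\mid\sigma$, which vanishes by Lemma 5.

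*The term $E_{4,1}$.* Since $H_5(P;\mathbb Z)$ is killed by 2, the annihilator in $H^6$ of the integral homology classes is $dH^5$. So the dual of $E^3_{4,1}$ is $Z/DH^2$, where
$$Z=\{m\in H^4: Dm\in dH^5\}.$$

The operator $\widetilde D=Sq^2+\tilde w$ on the polynomial ring $H^*(\widetilde P;\mathbb F_2)$ is exact in positive degrees. To see this, take $\tilde w$ to be zero or a variable, and apply the Künneth formula. Thus each $m\in Z$ restricts to $h^2+\tilde wh$ for some $h\in H/2H$, unique modulo $\tilde w$. This defines a map
$$Z\longrightarrow J=\{h:h+Th\in\langle\tilde w\rangle\}/\mathrm{res}\,H^2$$
with kernel $(Z\cap t^2V)+DH^2$.

The space $J$ has dimension $k+1$ in types 3 and 4, and dimension $k$ otherwise. If $k=1$ and $v\ne0$, its generator $z_0$ is not in the image. Indeed, $z_0^2+\tilde wz_0$ supports the nonzero Serre differential $t^3v$.

By the table in §2, $t^2u\in Z$ if and only if $g_+u_-=g_-u_+$, where $g=v+\theta$. The solutions are $V$ if $g=0$, $V_\pm$ if $0\neq g\in V_\pm$, and $\langle g\rangle$ otherwise. We may divide by $D(t^2)=t^2g$.

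Altogether, $\log_2|F|$ is at most the sum of the four middle columns below.

| type | from $t^2V$ | from $J$ | $E_{3,2}$ | $E_{1,4}$ | number $n$ of coordinates |
|---|---|---|---|---|---|
| 1, $k=0$ | $a$ | 0 | 0 | 0 | $a$ |
| 1, $k=1$ | $a+b-1$ | 1 | 0 | 0 | $a+b$ |
| 2 | $a+b+1-2k$ | $k$ | $1-k$ | 1 | $a+b+1-k$ |
| 3 | $a+b+1-2k$ | $k+1$ | $1-k$ | 0 | $a+b+2-k$ |
| 4 | $a$ | 1 | 0 | 0 | $a+1$ |
| 5 | $a-k$ | 0 | 1 | 0 | $a$ |
| 6 | $b-k-1$ | 0 | 1 | 0 | $b-k$ |
| 7, 8 | 0 | 0 | 0 | 0 | 0 |

The bound is $n+2-k$ in type 2, $n+1-k$ in types 3 and 5, and $n$ otherwise.

*The lower bound.* The following classes $\Theta(\sigma,\varphi)$ lie in $F$, because $\varphi$ has even entries.

1. Take $\sigma=0$ and $\varphi(x_i,x_i)=2$, or $\varphi(y_j,y_j)=2$, for an index occurring in the coordinates. Only the corresponding coordinate is nonzero.
2. In types 3–6, take $(8,0)$. Then $\rho\equiv4$ and $\kappa\equiv1$ wherever they are defined.
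3. In type 3, take $\sigma=4$ and $\varphi(z_1,Tz_1)=2$. In type 1 with $k=1$, take $\sigma=0$ and $\varphi(z_0,z_0)=2$. In both cases $\rho\equiv0$ and $\kappa\equiv1$.
4. In type 2, take $(16,0)$. Then $q=8$.

Their coordinates generate a group of order $2^n$, on which $4\mid\rho$ and $8\mid q$.

If $k=0$ and the type is 2, 3 or 5, then $\mathbb{RP}^5$ is a $B$-manifold: send $x_1$ to $\tau$ in type 5, and all other classes to zero. The class $2[\mathbb{RP}^5]\in F$ has $\rho\equiv2\bmod4$, and $q=\pm2$ in type 2.

For type 2 with $k=1$, let $\Sigma$ be the link of $u_0^2+\dots+u_3^2=0$ modulo the involution $(u_0,-u_1,-u_2,-u_3)$. It has 2-type $B\mathrm{Pin}(2)$, $w_2=t^2$ and $q=\pm2$ ([GT]; [Su, §2]). So $2[\Sigma]\in F$ has $q=\pm4$.

The upper bound is therefore attained in every case, and the coordinates are injective on $F$. ∎

**Lemma 7.** *Let $\lambda$ be a symmetric form on $V$ satisfying (3) and $\lambda(\theta,\cdot)=0$. Prescribe the $\nu(z_l)$, with $\nu(z_0)=0$, and with $\nu(z_1)=0$ in types 3 and 4. Then some class in the image of $\Theta$ has these invariants.*

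*Proof.* Lift $\lambda$ to integral symmetric forms on $\langle x_i\rangle$ and on $\langle y_j\rangle$. Let $\varphi(z_l,Tz_l)$ lift $\nu(z_l)$. This $\varphi$ is $T$-invariant and satisfies the parity condition of Lemma 4. Choose $\sigma$ accordingly. ∎

**Lemma 8.** *For $y,y'\in H_-(M)$ and $z\in H(M)$,*
$$\kappa(\gamma+2y+2y')+\kappa(\gamma+2y)+\kappa(\gamma+2y')+\kappa(\gamma)=\lambda(y,y'),\tag{9}$$
$$\kappa(\gamma+2\,\mathrm{tr}_-z)=\kappa(\gamma)+\nu(z).\tag{10}$$

*Proof.* The classes $\gamma,y,y',z$ make $M$ a $B$-manifold of type 6 over $P(0,3,1,0)$. In type 6, the proof of Proposition 6 shows that $F\subset\mathrm{im}\,\Theta$. Here $V_+=\langle\theta\rangle$, so Lemma 7 shows that $\Omega_5(B)$ is generated by $\mathrm{im}\,\Theta$ and $\mathbb{RP}^5$. Both identities are trivial on $\mathbb{RP}^5$.

On $\Theta(\sigma,\varphi)$, Lemma 3 gives (9) at once. It also shows that the difference of the two $\kappa$-values in (10) is
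$$\varphi(\gamma,z)+\varphi(z,z)-\varphi(z,Tz)\equiv\varphi(z,Tz).\qquad∎$$

We can now justify the definition of $\varepsilon$. If $\nu=0$, then $v=\theta$ by (2) and (3), so both $\gamma_\pm$ are defined. By (6), (7), (9) and (10), $\rho$ and $\kappa$ are nondegenerate quadratic functions on torsors over $V_\pm$. Their normalized Gauss sums therefore have modulus 1. By (4), $\varepsilon_+$ is real and independent of the orientation. Formula (4) and $\kappa(-\gamma)=\kappa(\gamma)$ also show that $r$ is well defined.

## 5. Theorem A: the invariants are complete

A nondegenerate symmetric form over $\mathbb F_2$ either is symplectic, with characteristic element 0, or has an orthonormal basis whose sum is the characteristic element. In particular $\lambda(v_\pm,v_\pm)\equiv\dim V_\pm$. We need the following known version of Witt's theorem.

**Lemma 9.** *Let two nondegenerate symmetric forms over $\mathbb F_2$ have the same dimension and characteristic elements $v,v'$. An isometry $g:U\to U'$ between subspaces, with $v\in U$ and $gv=v'$, extends to the whole space.*

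*Proof.* Let $x\notin U$. The vectors $x'$ with $\lambda'(x',gu)=\lambda(x,u)$ for all $u\in U$ form a coset of $U'^\perp$. Each satisfies $\lambda'(x',x')=\lambda(x,x)$, since $v\in U$.

Suppose this coset lies in $U'$. Then $U'^\perp\subset U'$, and comparing radicals gives $U^\perp\subset U$. So $x\in g^{-1}x'+U^\perp\subset U$, a contradiction. Hence $g$ extends injectively over $x$, and we continue by induction. ∎

Let $M$ and $M'$ have the same invariants. Choose markings with $w$ in normal form. In type 2, choose orientations so that $q=q'$ in $\mathbb Z/16$. By Proposition 6 and Theorem K, it suffices to match $\lambda$, the $\nu(z_l)$ and the coordinates by moves.

Call a class of the marking **distinguished** if it occurs in the table entries for $w$ or $\gamma_\pm$. The number $\lambda(\theta,\theta)=\lambda(\theta,v_+)$ is determined by the invariants. So Lemma 9 gives isometries $V_\pm(M)\cong V_\pm(M')$ preserving $\theta$ and $v_\pm$. Elementary matrices generate the automorphisms fixing these vectors. Hence:

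$(*)$ We can match $\lambda$ by moves on the undistinguished $x_i$ and $y_j$.

Moves on distinguished classes change the base points $\mathfrak s_0$ and $\gamma_-$ while preserving the formula for $w$.

* We can replace $\mathfrak s_0$ by $\mathfrak s_0+x$, using $z_1\mapsto z_1+\mathrm{res}\,x$ in types 3 and 4, and $x_1\mapsto x_1+2x$ in type 5.
* We can replace $\gamma_-$ by $\gamma_-+2y$, using $z_0\mapsto z_0+\mathrm{res}\,y$ in type 1, $z_1\mapsto z_1+\mathrm{res}\,y$ in type 3, and $y_1\mapsto y_1+2y$ in type 6.

Here $x$ and $y$ are built from $\tau$ and the undistinguished classes. Each of these moves fixes the other base point. The base points that cannot be moved are $\mathfrak s_0$ in types 1 and 2, and $\gamma_-$ in type 2. At these, the values for $M$ and $M'$ already agree by §3.

### The case $\nu=0$

Here no $x_i$ or $y_j$ is distinguished. Match $\lambda$ by $(*)$. By (6), there are $u\in V_+$ and a constant $C$ such that
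$$\rho'(\mathfrak s_0'+x)=\rho(\mathfrak s_0+u+x)+C\quad\text{for all }x .$$
Equality of $\varepsilon_+$ gives $C=0$. If $\mathfrak s_0$ can be moved, move it by $u$.

Otherwise put $f(x)=\rho(\mathfrak s_0+x)-\rho(\mathfrak s_0)$, and define $f'$ likewise. The base values agree, so $f(u)=0$ and $f'=f+4\lambda(u,\cdot)$. By (5) and $v=\theta$, we have $\lambda(u,u)=\lambda(\theta,u)=0$. The transvection $x\mapsto x+\lambda(u,x)u$ is then an isometry fixing $\theta$ and carrying $f$ to $f'$. Realize it by moves on the $x_i$.

The same argument, with (9) and $\varepsilon_-$, matches $\kappa$. There $\lambda(u,u)=0$ because $v_-=0$.

### The case $\nu\ne0$

Call $\mathrm{res}\,x_i$, $\mathrm{res}\,y_j$ and $z_l$ the *generators*. Some generator has $\nu=1$.

*Step 1: match the base values.* When $r$ is defined, they agree after possibly replacing $\mathfrak s_0$ by $\mathfrak s_0+\tau$. In the other cases with a movable base point, we first find an undistinguished generator $h$ with $\nu(h)=1$.

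* In types 1 and 3, the distinguished generator has $\nu=0$ by (8).
* In type 4, $\nu(\mathrm{res}\,x_i)=\lambda(\theta,x_i)$ is nonzero for some $i$.
* In types 5 and 6, if only the distinguished generator has $\nu=1$, add it to another class. Use $x_2$ or $z_1$ in type 5, and $y_2$, $z_0$ or $z_1$ in type 6. Such a class exists because $r$ is not defined.

By (7) and (10), moving a base point by $\mathrm{tr}_\pm h$ changes $\rho(\mathfrak s_0)$ by 4, or $\kappa(\gamma_-)$ by 1. This matches $\kappa(\gamma_-)$. It also matches $\rho(\mathfrak s_0)$ when $k=1$, since then $\rho\equiv2\delta\bmod4$.

When $k=0$, we know only that $\rho\equiv\delta\bmod2$. But there is an allowed $x$ with $\lambda(\theta,x)=1$. This follows from nondegeneracy, together with $\lambda(\theta,x_1)=\lambda(\theta,\theta)$ in type 5. By (5), moving by $x$ changes $\rho(\mathfrak s_0)$ by 2 mod 4. So $\rho(\mathfrak s_0)$ can be matched in this case too.

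From now on the distinguished classes stay fixed.

*Step 2: match $\lambda$,* using $(*)$.

*Step 3: match the $\nu(z_l)$.* By (8), $\nu(z_1)$ already agrees in types 3 and 4, and $\nu(z_0)$ agrees in types 1, 2, 3 and 5. In types 6 and 8 some $\nu(\mathrm{res}\,y_j)$ equals 1, so we can arrange $\nu(z_0)=1$. For every remaining $z_l$, arrange $\nu(z_l)=1$ by adding a generator with $\nu=1$ if necessary.

*Step 4: match the other coordinates.* By (5), the values $\rho(\mathfrak s_0+x_i)$ agree mod 4. If they differ, replace $x_i$ by $x_i-\mathrm{tr}_+h$, where $h$ is a generator with $\nu(h)=1$. This is a move; when $h=\mathrm{res}\,x_i$ it is the sign change. By (7) it corrects that coordinate, and it changes none of the other data. Correct $\kappa(\gamma_-+2y_j)$ in the same way, using $y_j-\mathrm{tr}_-h$ and (10).

Thus $M$ and $M'$ are diffeomorphic.

## 6. Theorem A: realization

The next proof adapts the method of Kervaire and Milnor [KM].

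**Proposition 10.** *Every class in $\Omega_5(B)$ with nondegenerate $\lambda$ contains a normal 2-smoothing.*

*Proof.* Choose a representative $N\to B$ that is 2-connected. Put $K=\ker(\pi_2N\to\pi_2P)$. We may do $B$-surgery on an embedded sphere $S$ representing any element of $K$ [Kr].

Let $m$ be a meridian and $\ell$ a parallel of $S$. Let $K_0$ be the corresponding kernel for the exterior of $S$, and $K'$ the kernel after surgery. Then
$$H_3(\widetilde N)\to\Lambda m\to K_0\to K\to0\ \text{ is exact},\qquad K'=K_0/\Lambda\ell .$$
The first map records intersections with $S$ and $TS$.

Linking of rationally null-homologous 2-cycles in $\widetilde N$ is skew-symmetric and $T$-invariant. A rotation of the normal disc interchanges a sphere with its parallel. So any rationally null-homologous combination of $S$ and $TS$ has linking number zero with its parallel.

*(i) Removing torsion.* Let $S$ be nonzero of finite order. Then $\Lambda m$ injects into $K_0$, so the torsion of $K_0$ injects into that of $K$. A multiple of $\ell$ equals $\alpha m+\beta Tm$. We have $\alpha=0$ by the remark above. We have $\beta=0$ because
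$$\mathrm{lk}(S,TS)=\mathrm{lk}(TS,S)=-\mathrm{lk}(S,TS).$$
So $\ell$ is a nonzero torsion element, and $K'$ has less torsion than $K$. We may therefore assume that $K$ is torsion-free.

*(ii) Parity.* Now §2 applies to $N$. The maps $V_\pm(P)\to V_\pm(N)$ are isometric embeddings. They preserve $\theta$, and their images contain the characteristic elements. So the orthogonal complements are symplectic, of even dimension, and $N$ and $P$ have the same $k$.

In Tate cohomology, $\widehat H^0(H)=V_+/\langle\theta\rangle$. Also $V_-$ is the kernel of $\mathrm{tr}_+:\widehat H^1(H)\to\langle\tau\rangle$, and has index $2^k$. Hence $H(P)\to H(N)$ is injective on both Tate groups, with cokernels of even dimension. From the exact sequence $0\to H(P)\to H(N)\to K^*\to0$, both $\mathbb Z_+$ and $\mathbb Z_-$ have even multiplicity in $K$.

*(iii) Free summands.* The group $K$ is a direct summand of $H_2(\widetilde N)$ over $\mathbb Z$. If $S$ generates a summand $\Lambda$ of $K$, the intersection map is onto and $K'=K/\Lambda$.

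*(iv) Other summands.* Suppose $K\ne0$ has no free summand. Let $S$ generate a summand $\mathbb Z_\pm$. The intersection map has image $\mathbb Z(1\pm T)m$, so $m$ generates a copy of $\mathbb Z_\mp$ in $K_0$. The class $T\ell\mp\ell$ is a multiple of $m$. Linking with $TS\mp S$ shows that this multiple is zero. So there is an exact sequence
$$0\to\mathbb Z_\mp\to K'\to K/\mathbb Z_\pm\to0 .$$
Thus $K'$ is torsion-free of the same rank as $K$, and its two eigenspaces have odd rank. By (ii), $K'$ must have a free summand, which (iii) removes. Induction on the rank finishes the proof. ∎

We now determine the possible invariants.

**The form $\lambda$.** By the description of forms at the start of §5, the conditions on $a$ and $b$ in Theorem A are exactly those for a nondegenerate $\lambda$ satisfying (3) to exist. In types 5 and 8 with $k=0$, $\theta$ can be any vector other than $0$ and $v_+$. Then $\delta$ is the parity of its number of nonzero orthonormal coordinates. This is forced to be 1 exactly when $a=1$.

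Every such $\lambda$ is realized in $\Omega_5(B)$. By Lemma 7, it suffices to realize the functional $\psi=\lambda(\theta,\cdot)$ on $V_+$ when $k=0$. It satisfies $\psi(\theta)=\psi(v_+)$. Send all $y_j$ and $z_l$ to zero, and proceed as follows.

* If $v_+=0$, use $S^2\times\mathbb{RP}^3$, sending $x_i$ to $\psi(x_i)$ times the generator of $H^2(S^2)$.
* If $\psi(\theta)=1$, use $\mathbb{RP}^5$ with $x_i\mapsto\psi(x_i)\tau$.
* If $v_+\ne0$ and $\psi(\theta)=0$, write $\psi$ as a sum of two functionals of the preceding kind.

**The function $\nu$.** Lemma 7 lets us prescribe $\nu(z_l)$ freely for undistinguished $z_l$ with $l\ge1$. For $k=1$ in types 2, 3 and 5, adding $\Sigma$ changes $\delta=\nu(z_0)$ and leaves $\lambda$ fixed. Here $x_1\mapsto\tau$ in type 5.

When $v=\theta$, the function $\nu$ vanishes on the $\mathrm{res}\,x_i$ and $\mathrm{res}\,y_j$. Together with (8), this gives exactly the stated conditions for $\varepsilon=0$. It also shows that $\varepsilon=0$ is forced when $k=\delta=1$.

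**The invariants $q$ and $r$.** Lemma 2 and (8) give the stated congruences. The elements of $F$ constructed in Proposition 6 change $q$, or $\rho(\mathfrak s_0)$ in type 5, by any multiple of $2^{k+1}$. They change $\kappa(\gamma_-)$ by 1 in type 6. So all listed values occur.

**The signs.** Suppose $\nu=0$. Elements 2 and 3 in the proof of Proposition 6 give all four sign pairs in type 3, and both values of $\varepsilon_-$ in type 1.

Consider $\varepsilon_+$ in types 1 and 2, with $\lambda$ and $q$ fixed. Let $f$ be as in §5. We have $f(\theta)=-2\rho(\mathfrak s_0)$, so every possible function has the form $f+4\lambda(u,\cdot)$ with $u\in\theta^\perp\subset V_+$. The elements of the first kind in Proposition 6 realize all of these. Such a change multiplies $\varepsilon_+$ by $e^{-2\pi if(u)/8}$. So both signs occur exactly when $f$ takes the value 4 on $\theta^\perp$.

* If $a\ge2$, choose $u,u'\in\theta^\perp$ with $\lambda(u,u')=1$. By (5) and (6), $f=4$ on one of $u$, $u'$, $u+u'$.
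* If $a=1$, then $\theta^\perp=\langle\theta\rangle$, and $f(\theta)=4$ exactly when $q\equiv2\bmod4$.
* If $a=0$, then $\theta^\perp=0$. In type 1 the Gauss sum is then 1.

Likewise, in type 2 both values of $\varepsilon_-$ occur if $V_-\neq0$, and $\varepsilon_-=1$ otherwise.

Proposition 10 turns all these bordism classes into manifolds with the required invariants. This proves Theorem A. ∎

## 7. Proof of Theorem B

Now $e=1$. By §2, $\lambda$ is a perfect pairing between $V_+$ and $V_-$, so $b=a+1$. Also $v=0$, so $w_2$ is a transfer. Moves make $w$ equal to $0$, to $t^2$ (only if $k=1$), or to $s_1$.

Choose the $y_j$ dual to the standard basis of $V_+$. Since all $\nu(z_l)$ vanish, manifolds with the same invariants then differ by an element of $F$. By Theorem K it suffices to show that $F=0$.

We argue as in Proposition 6, using the column $e=1$ of the table in §2. We have $E_{1,4}=H_1(P;\mathbb Z_-)=0$. We have $E^3_{3,2}=0$, since $D(tu)=tu^2$. Also $Z\cap t^2V=0$, since the even part of $D(t^2u)$ is $t^2u^2$. So the dual of $E^3_{4,1}$ embeds in $J$. This space has dimension $k+1$ if $w=s_1$, and $k$ otherwise.

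Suppose $k=1$ and $w\in\{0,s_1\}$. Take $h=z_0$ or $h=z_0+z_1$ respectively. Then $n(h)$ restricts to $\widetilde Dh$, and (1) gives $Dn(h)=t^2n(h)$. This contains the even monomial $t^2n_0$, which no $D(t^2u)$ can cancel. So $h$ is not in the image of $Z$. Consequently $E^3_{4,1}=0$ if $w=0$, and $|E^3_{4,1}|\le2$ otherwise.

For $w\neq0$ we show that $d_4:E_{4,1}\to E_{0,4}=\mathbb Z/2$ is nonzero. (For $B\mathrm{Pin}(2)$ this is due to Olbermann; see [Su, §3].) By naturality we may replace $P$ by the model with no $x_i$ or $y_j$. There $dH^4=H^5$, so $H_5(P;\mathbb Z_-)=0$. Thus $d_4$ is the only differential that can kill the generator $K3$ of $E_{0,4}$. It remains to see that $K3$ bounds.

* If $w=s_1$, then $T$ acts on $Q$ by $(\sigma,\varphi)\mapsto(-\sigma,-T\varphi)$. So $(16,0)=(1-T)(8,0)$ maps to zero in $\Omega_4(B)$.
* If $w=t^2$, Lemma 5 gives a spin null-bordism of $K3\times S^1$ over $B\mathrm{Pin}(2)$. A hypersurface dual to $t$ in it is a $B$-null-bordism of $K3$.

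Hence $F=0$.

For existence, start with the following manifolds, which have $a=c=0$.

* The sphere bundle $S(\eta\oplus\mathbb R^2)$ over $\mathbb{RP}^3$ has $k=0$ and $w_2=0$.
* The sphere bundle $S(2\eta\oplus\mathbb R^2)$ over $\mathbb{RP}^2$ has $k=1$ and $w_2=0$.
* The product $\mathbb{RP}^2\times S^3$ has $k=1$ and $w_2=t^2$.

Let $\#_{S^1}$ denote the sum along generating circles, as in [HS]. Let $Y_f$ be the mapping torus of a diffeomorphism $f$ of a simply connected spin 4-manifold $X$, with the same orientation behaviour as $T$. The Mayer–Vietoris sequence of the double cover gives
$$\pi_2(M\#_{S^1}Y_f)=\pi_2M\oplus\mathrm{coker}(f_*^2-1),\tag{11}$$
where $T$ acts on the second summand by $f_*$.

This operation preserves whether the universal cover is spin. It also preserves $k$ and cases (i) and (ii). Indeed, the sum collapses onto $M$ and contains the exterior of the circle, whose inclusion in $M$ is 3-connected.

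Taking $f=\mathrm{id}\times\text{reflection}$ on $S^2\times S^2$ raises $a$ and $b$ by one. Connected sum with an $S^3$-bundle over $S^2$ raises $c$ by one, and the nontrivial bundle gives case (iii). ∎

## 8. Proof of Theorem C

Since $|U|$ is odd, $\pi_2M$ splits as a lattice plus $U$, and $H^3(\mathbb Z/2;U)=0$. So the 2-type of $M$ is the fibre product of a model $P$ with the split $K(U,2)$-fibration over $B\mathbb Z/2$.

The map $M\to P$ is still bijective on $H$, $H_\pm$ and $H^2(-;\mathbb F_2)$, and injective on $H^3(-;\mathbb F_2)$. So the invariants, the restrictions on them, and the moves of §§5 and 7 are unchanged.

The fifth bordism group of the normal 2-type is finite, with 2-primary part $\Omega_5(B)$. By the Atiyah–Hirzebruch spectral sequence and transfer, its odd part embeds in $H_5(K(U,2))$. Write $U=\bigoplus\mathbb Z/m_i$. The Künneth formula gives
$$H_5(K(U,2))=\bigoplus_{i<j}\mathrm{Tor}(\mathbb Z/m_i,\mathbb Z/m_j).$$
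This group is detected by products of degree 2 classes with Bocksteins of degree 2 classes. So the odd part of $[M]$ is determined by the linking form of $\widetilde M$.

The linking form is nonsingular and skew-symmetric. If $M$ is orientable, it is $T$-invariant, so it is an orthogonal sum of hyperbolic forms on $U_+$ and $U_-$. If $M$ is nonorientable, the $U_\pm$ are isotropic and dual to each other. This gives the stated restrictions. In both cases the form is determined, up to equivariant isometry, by the groups $U_\pm$. The identification of the torsion subgroup with $U$ can be chosen independently of the map to $P$. Completeness now follows from Theorem K.

For existence, let $m$ be odd. Let $g\in GL_3(\mathbb Z)$ be the companion matrix of
$$p(x)=x^3+\tfrac{m-1}2x^2+\tfrac{m-3}2x+1,\qquad p(1)=m,\quad p(-1)=1 .$$
By [Wa], composed with a reflection for the minus sign, $g\oplus\pm(g^{-1})^{\mathsf t}$ is induced by a diffeomorphism $f$ of $\#_3(S^2\times S^2)$. By (11), the sum with $Y_f$ adds $(\mathbb Z/m)^2$ to $U_+$ in the orientable case; using $-g$ adds it to $U_-$ instead. In the nonorientable case it adds $\mathbb Z/m$ to each of $U_\pm$.

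The other invariants do not change. In the nonorientable case this was shown in §7. In the orientable case, the trace of the sum retracts to $M$, and its mod 2 cohomology relative to $M$ vanishes in degrees at most 3. So the $B$-structure extends over the trace, and the class changes by $[Y_f]=\Theta(0,0)=0$. ∎

## 9. Comparison with Hambleton–Su

The following counterexample to [HS, Theorem 3.1] uses only §3. It is analogous to the examples of Kim, Kojima and Raymond [KKR] in dimension 4.

For odd $q$, let $X(q)$ be a homotopy $\mathbb{RP}^5$ with a structure of class $q\in\mathbb Z/16$ [GT]. Form the structure-preserving circle sums
$$M_1=X(1)\#_{S^1}X(1),\qquad M_2=X(3)\#_{S^1}X(-1).$$
Both have $\pi_2=\mathbb Z_+$, $w_2=t^2$ and $q=\pm2$. So [HS] asserts that they are diffeomorphic.

The trace of each sum is obtained from $M_i$ by attaching handles of index 4 and 5. Hence every spin$^c$ structure on $M_i$ extends over it. So does every pair of spin$^c$ structures on the two summands. On $X(q)$ the values of $\rho$ are $\pm uq$, for a fixed odd $u$. Therefore $\rho$ takes the values $\{0,\pm2\}$ on $M_1$ and $\{4,\pm2\}$ on $M_2$. These manifolds are not diffeomorphic.

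The error is in [HS, Lemma 4.5]. It states that conjugation on $\mathbb{CP}^\infty$ acts by $-1$ on the $\mathbb Z/4$ summand of $\Omega_5^{\rm Spin}(\mathbb{RP}^\infty\times\mathbb{CP}^\infty;2\eta)$. That summand is generated by $[\mathbb{RP}^5,x=\tau]-[\mathbb{RP}^5,x=0]$, which conjugation fixes because $-\tau=\tau$.

When $\widetilde M$ is not spin, the list in [HS] has repetitions for $a\ge2$. The Pin$^c$ class used there depends on a choice of spin$^c$ structure. By §5, only the parity of its $\mathbb Z/8$ component is an invariant in that range.

The statements we quoted from [HS] in §§2–3 are independent of these two points.
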